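\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\Aff}{\mathbb A}
\newcommand{\W}{\mathcal W}\newcommand{\K}{\mathcal K}\newcommand{\calL}{\mathcal L}
\newcommand{\calF}{\mathcal F}\newcommand{\calH}{\mathcal H}\newcommand{\Ex}{\mathbf E}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Conf}{Conf}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

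\begin{document}

\title{Exceptional Galois groups in families with big orthogonal monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F80; Secondary 11G05, 14D05, 20F36}

\begin{abstract}
Zywina proved that in a compatible family with big orthogonal monodromy, the Frobenius polynomial usually has the largest Galois group that it can have. For polynomials of degree $N$ and tame one-parameter families over $\FF_q$, he bounded the proportion of exceptions by $O(q^{-1/(N^2-N+6)}\log q)$. For the $L$-functions of the quadratic twists of an elliptic curve over a rational function field, we prove the bound $O(Nq^{-c/N})$, uniformly in the degree of the twist. The proof rests on a new estimate for the homology of surface braid groups. For families of any dimension and ramification, we obtain the exponent $1/(N^2-N+2)$. Given the recently announced zero-free half-plane for Dedekind zeta functions, we also determine the Galois group up to index four with the exponent $1/(24N)$.
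\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some groups}
Let $W_{2n}=\{\pm1\}^n\rtimes\mathfrak S_n$ be the group of signed permutations, and let $W_{2n}^+$ be the subgroup of those with an even number of sign changes. Write $W_{2n}'$ for the commutator subgroup of $W_{2n}$. For $n\ge2$ it has index $4$, and consists of the elements of $W_{2n}^+$ with even image in $\mathfrak S_n$.

Suppose that $P\in\QQ[T]$ has degree $N>2$ and that $T^NP(1/T)=\varepsilon P(T)$ with $\varepsilon=\pm1$. This forces a factor $1+\varepsilon T$ when $N$ is odd, and a factor $1-T^2$ when $N$ is even and $\varepsilon=-1$. Dividing by the forced factor, if there is one, leaves a reciprocal polynomial $f$ of even degree $2n$. The Galois group $\Gal(P)$ permutes the pairs $\{\alpha,\alpha^{-1}\}$ of roots, and so embeds in $W_{2n}$.

\subsection{General setup}\label{SS:setup}
We use the framework of Zywina \cite[\S1.3]{Zyw}. The ring $R$ is a finite field or a ring of $S$-integers in a number field. The scheme $U$ is smooth and of finite type over $R$, with geometrically connected fibers of dimension $e\ge1$. The letter $k$ always denotes a finite field that is an $R$-algebra; it has $q$ elements and characteristic $p$.

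Let $\Lambda$ be a set of primes $\ell\ge5$, different from the characteristic of $R$, that has Dirichlet density $1$. For $\ell\in\Lambda$ we are given a continuous representation $\rho_\ell\colon\pi_1(U_{R[1/\ell]})\to\Or(M_\ell)$, where $M_\ell$ is an orthogonal space over $\ZZ_\ell$ of rank $N>2$. Put $V_\ell=M_\ell/\ell M_\ell$, and let $\Omega(V_\ell)$ be the commutator subgroup of $\Or(V_\ell)$. We make two assumptions, for every $k$ and every $\ell\in\Lambda-\{p\}$.
\begin{itemize}
\item \emph{Compatibility.} For $u\in U(k)$, the polynomial $P_u(T)=\det(I-\rho_\ell(\Frob_u)T)$ lies in $\QQ[T]$ and is independent of $\ell$.
\item \emph{Big monodromy.} The image of $\pi_1(U_{\bar k})$ in $\Or(V_\ell)$ contains $\Omega(V_\ell)$.
\end{itemize}
Zywina also allows a hypothesis on Zariski closures, which implies the second assumption \cite[Corollary 3.4]{Zyw}.

Let $\varepsilon_u$ and $f_u$ be the sign and the reciprocal polynomial attached to $P_u$. When $N$ is even, the field $K=\QQ(\sqrt{\operatorname{disc}P_u})$ is the same for all $u$ with $\varepsilon_u=1$ and $P_u$ separable \cite[\S4]{Zyw}. The largest possible Galois group is therefore
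\[
W_u=\begin{cases}
W_{N-1}&\text{if $N$ is odd},\\
W_{N-2}&\text{if $N$ is even and $\varepsilon_u=-1$},\\
W_N&\text{if $N$ is even, $\varepsilon_u=1$ and $K\ne\QQ$},\\
W_N^+&\text{if $N$ is even, $\varepsilon_u=1$ and $K=\QQ$}.
\end{cases}
\]
Let $\delta(k)$ be the proportion of $u\in U(k)$ with $\Gal(P_u)\cong W_u$, or $0$ if $U(k)$ is empty.

\subsection{Main result}
The main theorem of \cite{Zyw} is that $\delta(k)\to1$ as $q\to\infty$. A rate is given in \cite[Theorem 1.6]{Zyw} when $R$ is a finite field of odd order, $U$ is an affine curve, the representations are tame, and $\Lambda$ has natural density $1$. It is $1-\delta(k)\ll q^{-1/(N^2-N+6)}\log q$. Our first theorem needs none of these restrictions. Write $\pi_\Lambda(x)$ for the number of $\ell\in\Lambda$ with $\ell\le x$.

\begin{theorem}\label{T:general}
In the setting of \S\ref{SS:setup}, we have
\[
1-\delta(k)\ll\frac1{1+\pi_\Lambda\big(q^{1/(N^2-N+2)}\big)},
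\]
with an implied constant that is independent of $k$. In particular, if $\Lambda$ has natural density $1$, then $1-\delta(k)\ll q^{-1/(N^2-N+2)}\log q$.
\end{theorem}

The more serious question is whether the exponent must be of order $1/N^2$. It need not be, if we determine the group only up to index $4$. Let $\delta'(k)$ be the proportion of $u\in U(k)$ for which $f_u$ is separable and $\Gal(P_u)\supseteq W'_{\deg f_u}$. Consider the following statement.
\begin{itemize}
\item[(Z)] There is $\vartheta<1$ such that the Dedekind zeta function of a number field of degree at most $N^6$ has no zero with $\operatorname{Re}s>\vartheta$.
\end{itemize}
This is part of the main theorem of a recent preprint of Liu \cite{Liu}, which extends \cite{OAI}. Since these are preprints, we keep (Z) as an explicit hypothesis. It is used only for the next theorem.

\begin{theorem}\label{T:four}
Assume \textup{(Z)}, and suppose that $\Lambda$ has natural density $1$. Then $1-\delta'(k)\ll q^{-1/(24N)}$, with an implied constant that is independent of $k$.
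\end{theorem}

Both theorems apply to the hypersurfaces of \cite[Theorem 1.1]{Zyw}, for which no rate is given there. For that family one can take $\Lambda$ to contain all large primes, by using \cite{CHT} in place of Larsen's theorem in \cite[\S3]{Zyw}.

\subsection{Example: $L$-functions of quadratic twists}\label{SS:twists}
For the family that motivated \cite{Kat12,Jou,Zyw}, we obtain an exponent of order $1/N$ for the \emph{exact} Galois group, and we do so unconditionally.

Let $R$ be a finite field of characteristic at least $5$. Let $E$ be an elliptic curve over $R(t)$ with multiplicative reduction at some finite place. Let $Z\subseteq\Aff^1$ be its locus of bad reduction, and let $r$ be the number of geometric points of $Z$. Let $B$ be the number of these at which the reduction is additive and not of type $\mathrm I_0^*$.

Denote by $U_d(k)$ the set of squarefree $u\in k[t]$ of degree $d$ that have no zero on $Z$. For such $u$, let $E_u/k(t)$ be the quadratic twist and put $P_u(T)=L(T/q,E_u)$. The degree $N_d$ of this polynomial depends only on $E$ and $d$, and
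\begin{equation}\label{E:Nd}
2d-3\le N_d\le2d+2r-2.
\end{equation}
Assume that $d\ge2$ and $N_d\ge\max\{6B,3\}$, as holds for all large $d$. By \cite[\S9]{Zyw}, which rests on \cite{Hall} and also computes $K$, this family is an instance of \S\ref{SS:setup}. One may take for $\Lambda$ the primes $\ell\ge5$ that divide neither $p$ nor the order of any pole of $j_E$. Write $\delta_d(k)$ for the corresponding proportion.

\begin{theorem}\label{T:twists}
There is an absolute constant $c>0$ such that, for all $k$ and all $d$ as above,
\[
1-\delta_d(k)\ll N_d\,q^{-c/(rN_d)}.
\]
The implied constant depends only on $E$.
\end{theorem}

The bound of \cite[Theorem 1.10]{Zyw}, which is proved for pencils inside $U_d$, is
\[
O\big(2^{r+d}(r+d)\,q^{-1/(N_d^2-N_d+6)}\log q\big).
\]
It is trivial unless $\log q\gg d^3$. Theorem \ref{T:twists} shows that $\delta_d(k)\to1$ as soon as $d\log d=o(\log q)$.

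\begin{remark}
We do not prove an exponent of order $1/N$ for the exact group in a general family. What separates $\delta$ from $\delta'$ is whether certain discriminants are squares. Modulo $\ell$, one of these conditions is read off from the Steinberg character, whose degree is about $\ell^{N^2/4}$. The cohomology of such a representation is that large when $U$ is a hyperbolic curve, and we see no way around this. We also do not treat the limit $d\to\infty$ with $q$ fixed, and we do not claim that any of our exponents is optimal.
\end{remark}

\subsection{Some related results}
The subject begins with Chavdarov's theorem for symplectic families \cite{Cha}. Kowalski \cite{Kow} made it quantitative with his large sieve for Frobenius. For quadratic twists, Katz \cite{Kat12} proved generic irreducibility, and Jouve \cite{Jou} found the Galois group up to index $2$ with a power saving. Perret-Gentil \cite{PG} extended the sieve to wildly ramified sheaves, and our \S\ref{S:general} uses an idea of Sawin from that paper. The power savings in these works, and in \cite{Zyw}, all have exponents of order $1/N^2$.

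Bella\"iche \cite{Bel} showed the value of keeping track of which representations occur in a Chebotarev condition. Breuillard and Varj\'u \cite{BV} used the prime ideal theorem to deduce multiple transitivity from counts of roots modulo primes. Theorem \ref{T:four} combines these two ideas.

The use of braid group homology in arithmetic statistics goes back to Ellenberg, Venkatesh and Westerland \cite{EVW}. It was applied to quadratic twists in \cite{EL}, and explicit stable ranges are given in \cite{Ma}. Those results concern permutation representations on a fixed number of vectors, whereas we need all representations of $\Or(V_\ell)$ at once. Our induction in \S\ref{S:braid} is modeled on the uniform stability theorem of Miller, Patzt, Petersen and Randal-Williams \cite{MPPR}. We run it with the braid groups of an annulus, and we replace their connectivity theorem for arithmetic complexes by a spectral estimate in the spirit of Garland's method.

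\subsection{Overview}
In \S\ref{S:sieve} we reduce the problem to bounds for Betti numbers. A bound that is linear in the rank gives Theorem \ref{T:general} in \S\ref{S:general}; it costs a factor $\ell^{O(N^2)}$ for each prime $\ell$ in the sieve.

For quadratic twists we lower this cost to $\ell^{O(rNi)}$ in homological degree $i$. In \S\ref{S:braid} we show that the homology of a braid group in low degrees is controlled by the vectors fixed by the braids in an annulus that holds most of the points. In \S\ref{S:monodromy} we take an annulus around a place of multiplicative reduction. Its braids generate a subgroup of $\Or(V_\ell)$ with very few double cosets, so they fix few vectors in any irreducible representation. Theorem \ref{T:twists} follows in \S\ref{S:twists}. Theorem \ref{T:four} is proved in \S\ref{S:four}, which does not use \S\S\ref{S:braid}--\ref{S:twists}.

\section{The sieve}\label{S:sieve}

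We need two facts from \cite{Zyw}. The first is its Lemma 3.6 and the second is its Proposition 1.12.

\begin{proposition}[Zywina]\label{P:Zyw}
\begin{enumerate}
\item For distinct $\ell,\ell'\in\Lambda-\{p\}$, the image of $\pi_1(U_{\bar k})$ in $\Or(V_\ell)\times\Or(V_{\ell'})$ contains $\Omega(V_\ell)\times\Omega(V_{\ell'})$.
\item There are absolute constants $c_1,c_2>0$ and conjugation-stable subsets $C_1(V_\ell),\dots,C_6(V_\ell)$ of $\Or(V_\ell)$ with the following properties. If $\ell\ge c_1$, each $C_j(V_\ell)$ has density at least $c_2/N^2$ in every coset of $\Omega(V_\ell)$. If $u\in U(k)$, and for each $j$ there is $\ell\in\Lambda-\{p\}$ such that $\Frob_u$ maps into $C_j(V_\ell)$, then $\Gal(P_u)\cong W_u$.
\end{enumerate}
\end{proposition}

Suppose that $U(k)$ is nonempty, and write $\Ex$ for the average over $u\in U(k)$ of a class function evaluated at $\Frob_u$. Fix an isomorphism $\overline\QQ_\lambda\cong\CC$ for some prime $\lambda\ne p$. A complex representation $\W$ of $\Or(V_\ell)\times\Or(V_{\ell'})$ then defines a lisse sheaf on $U_k$. Put
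\[
b_i(\W)=\dim H_c^{2e-i}(U_{\bar k},\W),\qquad
\beta_i(\ell,\ell')=\Big(\sum_{\W\text{ irreducible}}b_i(\W)^2\Big)^{1/2}.
\]
The trace formula and Deligne's theorem \cite{Del80} give
\begin{equation}\label{E:Deligne}
|\Ex\tr_\W|\le\frac{q^e}{|U(k)|}\sum_{i\ge0}b_i(\W)\,q^{-i/2}.
\end{equation}
By Proposition \ref{P:Zyw}(1), $b_0(\W)$ is at most the dimension of the space fixed by $\Omega(V_\ell)\times\Omega(V_{\ell'})$.

\begin{lemma}\label{L:sieve}
Let $\calL\subseteq\Lambda-\{p\}$ be a nonempty finite set of primes $\ell\ge c_1$, and let $\eta\geq 0$. Suppose that
\[
\frac{q^e}{|U(k)|}\sum_{i\ge1}\beta_i(\ell,\ell')\,q^{-i/2}\le\eta
\]
for all distinct $\ell,\ell'\in\calL$. Then $1-\delta(k)\ll N^4(|\calL|^{-1}+\eta)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
Fix $1\le j\le6$. Let $\phi_\ell$ be the indicator function of $C_j(V_\ell)$ minus its average over each coset of $\Omega(V_\ell)$. Then $|\phi_\ell|\le1$, and $\phi_\ell\le-c_2/N^2$ outside $C_j(V_\ell)$.

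Take $\ell\ne\ell'$ and expand $\phi_\ell\phi_{\ell'}=\sum a_\W\tr_\W$ in irreducible characters. We have $\sum|a_\W|^2\le1$. Only representations that are nontrivial on $\Omega(V_\ell)\times\Omega(V_{\ell'})$ occur, and these have $b_0(\W)=0$. So \eqref{E:Deligne} and the Cauchy--Schwarz inequality give $|\Ex\,\phi_\ell\phi_{\ell'}|\le\eta$. Therefore
\[
\Ex\Big(|\calL|^{-1}\sum_{\ell\in\calL}\phi_\ell\Big)^2\le|\calL|^{-1}+\eta.
\]
The square is at least $c_2^2/N^4$ at every $u$ whose Frobenius avoids $C_j(V_\ell)$ for all $\ell\in\calL$. By Proposition \ref{P:Zyw}(2), each exceptional $u$ has this property for some $j$.
\end{proof}

\section{Proof of Theorem \ref{T:general}}\label{S:general}

We may replace $U$ by a nonempty affine open subscheme. This discards $O(q^{e-1})$ points and does not change the monodromy. When $R$ has characteristic $0$ we may also invert finitely many primes, since each of them is covered by the case of a finite field. The Lang--Weil estimate gives $|U(k)|\gg q^e$ for large $q$.

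\begin{lemma}\label{L:linear}
After these reductions, $\sum_ib_i(\W)\ll\dim\W$, uniformly in $k$, $\ell$, $\ell'$ and $\W$.
\end{lemma}

\begin{proof}
First let $R$ have characteristic $0$. After inverting finitely many primes, $U$ is the complement of a relative normal crossings divisor in a smooth proper $R$-scheme. By Abhyankar's lemma $\W$ is tame along this divisor. So its Betti numbers on $U_{\bar k}$ are those on $U(\CC)$ \cite[XIII]{SGA1}. The space $U(\CC)$ has the homotopy type of a finite complex, and the bound follows.

Now let $R$ be finite, and fix $\ell_0\in\Lambda$. By de Jong's theorem \cite{dJ}, there is an alteration $Y\to U_{\bar k}$ that trivializes $V_{\ell_0}$, such that $Y$ is the complement of a strict normal crossings divisor in a smooth projective variety. Pullback to $Y$ is injective on cohomology, by Poincar\'e duality.

Take a smooth curve mapping to $Y$; it is defined over a finite field. Its wild inertia groups act trivially through $\rho_{\ell_0}$, because they are pro-$p$ groups mapping to a pro-$\ell_0$ group. In a compatible system on a curve, the traces of inertia elements are independent of $\ell$ \cite[Th\'eor\`eme 9.8]{Del73}. As wild inertia has finite image, it acts trivially through every $\rho_\ell$. Thus $\W$ is tame on all curves in $Y$, and hence along the boundary of $Y$ \cite{KS}.

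It remains to bound the Betti numbers of a tame sheaf on $Y$ linearly in its rank. We use induction on $\dim Y$. For a general hyperplane $H$, restriction to $Y\cap H$ is injective on $H^i$ and on $H^i_c$ when $i<\dim Y$. This is the weak Lefschetz theorem, a consequence of Artin's vanishing theorem and generic base change. With Poincar\'e duality, it bounds every Betti number except the middle one. The middle one is then bounded by the formula $\chi(Y,\W)=\chi(Y)\dim\W$ for tame sheaves \cite{Ill}. The constants depend only on the Euler characteristics of the general linear sections of $Y$.
\end{proof}

Put $Q=q^{1/(N^2-N+2)}$, and let $\calL$ consist of the $\ell\in\Lambda-\{p\}$ with $c_1\le\ell\le Q$. We may assume that $Q$ is large. Since $|\Or(V_\ell)|\ll\ell^{N(N-1)/2}$, Lemma \ref{L:linear} gives
\[
\beta_i(\ell,\ell')\ll|\Or(V_\ell)\times\Or(V_{\ell'})|^{1/2}\ll Q^{N(N-1)/2}=q^{1/2}/Q.
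\]
So Lemma \ref{L:sieve} applies with $\eta\ll1/Q\le|\calL|^{-1}$. This proves Theorem \ref{T:general}. \qed

\section{Homology of braid groups}\label{S:braid}

\subsection{Statement}
Let $\Sigma$ be an open disc with $r\ge1$ punctures and marked points $x_1,\dots,x_d$. Choose nested discs $D_0\subset\dots\subset D_d$ such that $D_0$ contains the punctures and $x_m$ is the only marked point in the annulus $D_m-D_{m-1}$. Let $\Gamma_m$ be the group of braids on $x_1,\dots,x_m$ in the punctured disc $D_m$. Thus $\Gamma_d=\pi_1(\Conf_d\Sigma)$.

Let $\sigma_j$ be the standard half twist exchanging $x_j$ and $x_{j+1}$, and let $\tau_m$ carry $x_m$ once around $D_m-D_{m-1}$. For $0\le a<m\le d$, put
\begin{equation}\label{E:gens}
B_{a,m}=\langle\sigma_{a+1},\dots,\sigma_{m-1}\rangle,\qquad
L_{a,m}=\langle\sigma_{a+1},\dots,\sigma_{m-1},\tau_m\rangle,
\end{equation}
and put $B_{m,m}=L_{m,m}=1$. These are the groups of braids on $x_{a+1},\dots,x_m$ in a disc and in the annulus $D_m-D_a$. In particular, $L_{a,m}$ commutes with $\Gamma_a$. Two of the listed generators of $L_{a,m}$ commute unless they are neighbors in the list.

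Let $\W$ be a finite-dimensional unitary representation of $\Gamma_d$ with finite image, and let $0<\kappa\le1$. We say that $\W$ has \emph{gap} $\kappa$ if, for all $a<m$ and all $w$ orthogonal to $\W^{L_{a,m}}$,
\begin{equation}\label{E:gap}
\kappa\|w\|^2\le\sum_s\dist(w,\W^s)^2.
\end{equation}
Here $s$ runs over the generators of $L_{a,m}$ listed in \eqref{E:gens}.

\begin{theorem}\label{T:braid}
There is an integer $A\geq 1$, depending only on $\kappa$, such that every $\W$ with gap $\kappa$ satisfies
\[
\dim H_i(\Gamma_d,\W)\le(Ar)^i\max\big\{\dim\W^{L_{a,m}}:0\le a\le m\le d,\ a+(d-m)\le Ai\big\}
\]
for all $i\ge0$.
\end{theorem}

We identify coinvariants with invariants by orthogonal projection. Put $A_0=\lceil65/\kappa\rceil$.

\subsection{A complex of invariant vectors}\label{SS:K}
Fix $a<m$ and put $b=m-a$. In this subsection we subtract $a$ from all indices, so that the points $x_{a+1},\dots,x_m$ are numbered $1,\dots,b$. Write $L_n=L_{n,b}$ and $\tau=\tau_b$.

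Put $\omega_{j,n}=\sigma_j\sigma_{j+1}\cdots\sigma_{n-1}$ for $1\le j\le n$, so that $\omega_{n,n}=1$. For $s\ge0$, let $\mathcal A(s)$ be the complex with terms and differential
\[
\mathcal A(s)_n=\CC[B_{0,s}/B_{n,s}]\quad(0\le n\le s),\qquad
gB_{n,s}\mapsto\sum_{j=1}^n(-1)^jg\,\omega_{j,n}B_{n-1,s}.
\]
For $s\ge1$ this is the augmented chain complex of the complex of tethers in a disc with $s$ marked points. That complex is contractible \cite[\S3]{HV}, \cite{Dam}. So $\mathcal A(s)$ is acyclic for $s\ge1$, while $\mathcal A(0)=\CC$.

Let $\Pi_n$ be the orthogonal projection onto $\K_n=\W^{L_n}$. We have $\K_0\subseteq\K_1\subseteq\dots\subseteq\K_b=\W$. The same simplicial identities show that the maps
\[
\partial_n=\sum_{j=1}^n(-1)^j\,\Pi_{n-1}\,\omega_{j,n}^{-1}\colon\K_n\to\K_{n-1}
\]
form a complex $\K$. The group $\Gamma_a$ (in the original numbering) acts on it.

\begin{lemma}\label{L:exact}
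Suppose that $b\ge2$. If $H_n(\K)\ne0$, then $n\ge2$ and $b\le A_0n$.
\end{lemma}

\begin{proof}
The map $\partial_1$ is surjective. The cokernel of $\partial_2$ is the space of coinvariants of $\langle L_1,\sigma_1\rangle=L_0$. So $H_0(\K)=H_1(\K)=0$.

Now suppose that $n\ge2$ and $b>A_0n$, and put $M=b-n$. We first show that the operator $T=\Pi_n\sigma_n\Pi_n-\Pi_{n-1}$ satisfies
\begin{equation}\label{E:Hecke}
\|T\|\le\frac{64}{\kappa(M+1)}<\frac1n.
\end{equation}
The operators $T$ and $T^*$ vanish on $\K_{n-1}$ and on $\K_n^\perp$. So $\|T\|$ is at most twice the supremum of $|\langle\sigma_nw,w\rangle|$ over unit vectors $w\in\K_n$ orthogonal to $\K_{n-1}$. Take such a $w$, and define
\[
w_0=w,\qquad w_i=\sigma_{n+i-1}\cdots\sigma_{n+1}\sigma_nw\quad(1\le i\le M).
\]
These vectors are orthogonal to $\K_{n-1}$. For $n\le j<b$, the braid relations show that $\sigma_j$ fixes $w_i$ unless $j\in\{n+i-1,n+i\}$. Also $\tau$ fixes $w_i$ unless $i=M$. Thus each of the $M+1$ generators of $L_{n-1}$ moves at most two of the $w_i$. By \eqref{E:gap}, the sum $x$ of any subfamily of the $w_i$ satisfies $\|x\|^2\le4(M+1)/\kappa$.

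Next, for $i<j$ we have
\[
\langle w_j,w_i\rangle=\langle\sigma_{n+i}w_i,w_i\rangle=\langle\sigma_nw,w\rangle.
\]
(This is the observation of Gohm and K\"ostler \cite{GK} that braiding produces spreadable sequences.) The first equality holds because $\sigma_{n+i+1},\dots,\sigma_{n+j-1}$ fix $w_i$. The second holds because
\[
(\sigma_{n+i-1}\cdots\sigma_n)^{-1}\sigma_{n+i}(\sigma_{n+i-1}\cdots\sigma_n)=v\sigma_nv^{-1},\qquad v=\sigma_{n+i}\cdots\sigma_{n+1}\in L_n.
\]
Pairing the sum of the first half of the $w_i$ with the sum of the second half gives
\[
\lfloor(M+1)^2/4\rfloor\cdot|\langle\sigma_nw,w\rangle|\le4(M+1)/\kappa.
\]
This proves \eqref{E:Hecke}.

Finally, take a nonzero $z\in\ker\partial_n$ and view it in $\K_{n+1}$. Since $\omega_{j,n}$ commutes with $L_n$ and $\omega_{j,n+1}=\omega_{j,n}\sigma_n$, we have
\[
\partial_{n+1}z=\partial_{n+1}z-\partial_nz=(-1)^{n+1}z+\sum_{j=1}^n(-1)^j\,T^*\omega_{j,n}^{-1}z.
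\]
This is nonzero by \eqref{E:Hecke}. So the rank of $\partial_{n+1}$ is at least $\dim\ker\partial_n$, and $H_n(\K)=0$.
\end{proof}

\subsection{A two-sided bar complex}
Return to the original numbering, and fix $m\ge1$. For a nonempty set $S=\{s_0<\dots<s_h\}\subseteq\{0,\dots,m\}$, put
\[
G_S=B_{s_0,s_1}\times\dots\times B_{s_{h-1},s_h},\qquad\W_S=\W_{L_{s_h,m}}\ \text{(coinvariants)}.
\]
The group $\Gamma_{s_0}\times G_S$ acts on $\W_S$. Deleting an element $s_j$ with $j<h$ gives an inclusion of these groups. Deleting $s_h$, when $h\ge1$, gives the projection that forgets the last factor, together with the natural surjection of coinvariants. These maps commute with one another. Writing $C_*$ for the standard complex of a group, we obtain a total complex
\[
X=\bigoplus_SC_*(\Gamma_{s_0}\times G_S,\W_S)[h],
\]
in which $[h]$ raises degrees by $h$ and the deletions enter with alternating signs. We will filter $X$ in two ways.

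\begin{lemma}\label{L:max}
We have $\dim H_i(X)\le r^i\dim\W^{L_{i,m}}$ for $i\le m$, and $H_i(X)=0$ for $i>m$.
\end{lemma}

\begin{proof}
Filter $X$ by $a=\max S$, and put $\mathcal V=\W_{L_{a,m}}$. It suffices to show that the $a$-th graded piece has homology only in degree $a$, of dimension at most $r^a\dim\mathcal V$. This is clear for $a=0$.

For $a\geq1$, we realize $\Sigma$ as the half-plane $\{x>0\}$ together with $2r$ disjoint open intervals of the line $x=0$, glued in consecutive pairs. The glued intervals form a union $I$ of $r$ arcs. We may take $x_j=(j,0)$, with $D_j$ isotopic to $\{x<j+\frac12\}$.

List the $x$-coordinates of a configuration in $\Conf_a\Sigma$ as $\xi_1\le\dots\le\xi_a$, and put $\xi_0=0$. For $0\le s<a$, let $\mathcal U_s$ be the open set where $\xi_s<\xi_{s+1}$. For $S'\subseteq\{0,\dots,a-1\}$, the intersection of the $\mathcal U_s$ with $s\in S'$ is aspherical. Its fundamental group is $\Gamma_{s_0}\times G_S$, where $S=S'\cup\{a\}$. By Mayer--Vietoris, the graded piece therefore computes
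\[
H_*\big(\Conf_a\Sigma,\ {\textstyle\bigcup_s}\,\mathcal U_s;\ \mathcal V\big).
\]
The complement of $\bigcup_s\mathcal U_s$ is $\Conf_aI$. This is a closed submanifold of codimension $a$, and it is a disjoint union of at most $r^a$ open cells. The Thom isomorphism completes the proof.
\end{proof}

For $a<m$, put $\mathcal D(a)=\bigoplus_{\min S=a}C_*(G_S,\W_S)[h]$, where now only $s_1,\dots,s_h$ may be deleted. This is a complex of $\Gamma_a$-modules.

\begin{lemma}\label{L:min}
The $\Gamma_a$-modules $H_n(\mathcal D(a))$ and $H_n(\K)$ are isomorphic, where $\K$ is the complex attached to $a$ and $m$ in \S\ref{SS:K}.
\end{lemma}

\begin{proof}
Renumber as in \S\ref{SS:K}, and form the total complex
\[
\mathcal Y=\bigoplus_{\emptyset\ne S\subseteq\{0,\dots,b\}}C_*\big(B_{0,s_0}\times G_S,\ \mathcal A(s_0)\otimes\W_S\big)[h].
\]
The group acts on $\mathcal A(s_0)$ through its first factor. Deleting $s_0$ uses the map $gB_{n,s_0}\mapsto gB_{n,s_1}$, which is equivariant because $B_{s_0,s_1}$ commutes with $g$ and lies in $B_{n,s_1}$. The terms with $s_0\ge1$ form an acyclic subcomplex, since each $\mathcal A(s_0)$ is then acyclic. The quotient is $\mathcal D(a)$.

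There is also a chain map $\mathcal Y\to\K$. On $0$-chains with $h=0$ it is $gB_{n,s_0}\otimes w\mapsto\Pi_ng^{-1}w$, and it is zero on the other terms. We check that it is a quasi-isomorphism for each fixed $n$. By Shapiro's lemma, the part of $\mathcal Y$ that involves $\mathcal A(\cdot)_n$ is quasi-isomorphic to
\[
\bigoplus_{\min S\ge n}C_*(B_{n,s_0}\times G_S,\W_S)[h].
\]
When $\min S>n$, deleting $n$ is an isomorphism from the term of $S\cup\{n\}$ to the term of $S$. These terms cancel in pairs, and what remains is the term of $S=\{n\}$, whose homology is $\K_n$. All the maps commute with $\Gamma_a$.
\end{proof}

\subsection{Proof of Theorem \ref{T:braid}}
Put $y_i(m)=\dim H_i(\Gamma_m,\W)$. For $m\geq1$, let $X_0\subseteq X_1\subseteq X$ be the subcomplexes given by $\min S=m$ and by $\min S\ge m-1$. Then $X_0=C_*(\Gamma_m,\W)$, and $X_1$ is the double mapping cylinder of
\[
C_*(\Gamma_m,\W)\leftarrow C_*(\Gamma_{m-1},\W)\rightarrow C_*(\Gamma_{m-1},\W_{\langle\tau_m\rangle}).
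\]
The element $\tau_m$ commutes with $\Gamma_{m-1}$ and has finite order on $\W$. So on homology the right-hand map has kernel $(1-\tau_m)H_i(\Gamma_{m-1},\W)$. The left-hand map kills this kernel, because $\tau_m\in\Gamma_m$. Hence $H_i(X_0)\to H_i(X_1)$ is injective, and
\[
y_i(m)\le\dim H_i(X)+\dim H_{i+1}(X/X_1).
\]

Filter $X/X_1$ by $\min S=m-b$, where $2\le b\le m$. By the Eilenberg--Zilber theorem, the graded pieces compute the hyperhomology of $\Gamma_{m-b}$ with coefficients in $\mathcal D(m-b)$. By Lemmas \ref{L:exact} and \ref{L:min}, the module $H_n(\mathcal D(m-b))$ vanishes unless $n\ge2$ and $b\le A_0n$. It is always a subquotient of $\W$, hence a direct summand. With Lemma \ref{L:max}, this gives
\begin{equation}\label{E:recursion}
y_i(m)\le r^i\dim\W^{L_{i,m}}+\sum_{n=2}^{i+1}\ \sum_{2\le b\le\min\{m,A_0n\}}y_{i+1-n}(m-b),
\end{equation}
where the first term is omitted if $i>m$.

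Put $A=10A_0$. Let $\mu_i(m)$ be the maximum of $\dim\W^{L_{a,m'}}$ over $a\le m'\le m$ with $a+m-m'\le Ai$. We prove that $y_i(m)\le(Ar)^i\mu_i(m)$ by induction on $i$. This is clear if $m=0$. It holds for $i=0$ because $L_{0,m}\subseteq\Gamma_m$.

Let $i\ge1$. In \eqref{E:recursion} we have $b\le A(n-1)$, and so $\mu_{i+1-n}(m-b)\le\mu_i(m)$. The right side of \eqref{E:recursion} is therefore at most
\[
(Ar)^i\mu_i(m)\Big(A^{-1}+A_0\sum_{n\ge2}nA^{1-n}\Big)\le(Ar)^i\mu_i(m).
\]
Taking $m=d$ proves the theorem. \qed

\section{Monodromy of quadratic twists}\label{S:monodromy}

\subsection{The topological family}\label{SS:top}
Let $Z\subseteq\CC$ be a set of $r$ points, one of which is $z_0$. We regard $\Sigma=\CC-Z$ as a disc with $r$ punctures whose outer boundary surrounds $z_0$; one of the punctures is $\infty$. Let $\calF$ be a local system of symplectic $\FF_\ell$-planes on $\Sigma$, with $\ell\geq5$. Assume that its monodromy around $z_0$ is unipotent and nontrivial.

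For $u\in\Conf_d\Sigma$, let $\chi_u$ be the sign local system of the double cover $y^2=\prod_i(t-x_i)$, and let $j$ be the inclusion of $\Sigma-u$ in $\PP^1(\CC)$. The spaces
\[
V_\ell=H^1\big(\PP^1(\CC),j_*(\calF\otimes\chi_u)\big)
\]
define a homomorphism $\Gamma_d\to\Or(V_\ell)$. In this section we are given such local systems for two distinct primes $\ell$ and $\ell'$. We assume that $d\ge3$, and that both spaces have the same dimension $N\le2d+2r-2$.

Let $D\subseteq\Sigma$ be a disc that contains exactly $2g+1$ marked points. The monodromy around $\partial D$ is $-1$, so there is no cohomology on $\partial D$. By Mayer--Vietoris there is an orthogonal decomposition
\begin{equation}\label{E:split}
V_\ell=(Y\otimes\calH_D)\oplus V^D.
\end{equation}
Here $Y$ is the fiber of $\calF$ on $D$, and $\calH_D$ is the first cohomology, modulo $\ell$, of the hyperelliptic curve of genus $g$ defined by these points. Braids in $D$ act trivially on $Y$ and on $V^D$. They act on $\calH_D$ in the usual way, with half twists acting as transvections. Their image is all of $\Sp(\calH_D)$ \cite{AC}.

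\subsection{The gap}
The following lemma is a standard fact of the kind found in \cite{HP}.

\begin{lemma}\label{L:bounded}
There is an absolute constant $n_0$ with the following property. If $\ell>n_0$ and $g_1,g_2,g_3\in\GL_{24}(\FF_\ell)$ are unipotent, then each element of $G=\langle g_1,g_2,g_3\rangle$ is a product of at most $n_0$ powers of the $g_i$.
\end{lemma}

\begin{proof}
The maps $t\mapsto g_i^t=\exp(t\log g_i)$ are polynomial. Put $s=3\cdot24^2$, and let $\mu\colon\Aff^s\to\GL_{24}$ be the product of $s$ such maps, taken cyclically. The closures of the images of the partial products are irreducible and increasing. By counting dimensions, the closure $\mathbf G$ of the image of $\mu$ is stable under right multiplication by each $g_i$. So it contains $G$.

The triples $(g_1,g_2,g_3)$ form a scheme of finite type over $\ZZ[1/24!]$, so all the varieties that follow have bounded degree. In particular $|G|\ll\ell^{\dim\mathbf G}$. Outside a proper closed subset of $\Aff^s$, the fibers of $\mu$ have dimension $s-\dim\mathbf G$. Hence $|\mu(\FF_\ell^s)|\gg\ell^{\dim\mathbf G}\gg|G|$ for large $\ell$. Finally, a generating set of density at least $\epsilon$ in a finite group, together with its inverses, reaches every element in $O(1/\epsilon)$ steps.
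\end{proof}

\begin{proposition}\label{P:gap}
There are absolute constants $\kappa>0$ and $c_3$ such that, if $\ell,\ell'\ge c_3$, every unitary representation $\W$ of $\Or(V_\ell)\times\Or(V_{\ell'})$ has gap $\kappa$.
\end{proposition}

\begin{proof}
For a generator $s$ in \eqref{E:gens}, let $e_s$ be the projection onto $\W^s$ and put $h_s=1-e_s$. For neighbors $s$ and $t$, let $\gamma_{st}$ be the least nonnegative number such that all nonzero eigenvalues of $h_s+h_t$ are at least $1-\gamma_{st}$. As for any two projections, $\gamma_{st}$ is the norm of $e_se_t$ on the orthogonal complement of $\W^{\langle s,t\rangle}$.

\emph{Two half twists.} By \eqref{E:split} with $g=1$, neighboring half twists generate $\SL_2(\FF_\ell)\times\SL_2(\FF_{\ell'})$. They generate opposite unipotent subgroups in each factor. For one factor, the norm in question is at most the second normalized singular value of the bipartite graph $\{(v,w):\det(v,w)=1\}$ on nonzero vectors of $\FF_\ell^2$. This graph is $\ell$-regular. Two vectors have one common neighbor if they are independent, and none if they are distinct and proportional. So that singular value is at most $\ell^{-1/2}$. It follows that $\gamma_{st}\le c_3^{-1/2}$.

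\emph{The pair $\sigma=\sigma_{m-1}$, $\tau=\tau_m$.} We claim that $\tau^2$ is unipotent on $V_\ell$ and that $\tau^2-1$ has rank at most $4$. The space $V_\ell$ is a subquotient of the space of $1$-cocycles $\zeta\colon\pi_1(\Sigma-u)\to Y$, with base point near $z_0$. Up to a sign, braids act through their action on this free group.

Let $w$ be the boundary loop of $D_{m-1}$, and let $y$ be the standard loop around $x_m$. Then $\tau^{\pm1}$ sends $y$ to $wyw^{-1}$, conjugates the generators inside $D_{m-1}$ by $wyw^{-1}$, and fixes $wy$ and the remaining generators. The loop $y$ acts on $Y$ as $-1$, and $w$ acts as a matrix $M$ with $M^2$ unipotent. On cocycles with $\zeta(w)=\zeta(y)=0$, this automorphism changes the sign of the values on the inner generators and fixes the other values. So its square is the identity on that subspace, which has codimension $4$. On the quotient it fixes $\zeta(wy)$, and when $\zeta(wy)=0$ it sends $\zeta(y)$ to $-M\zeta(y)$. The claim follows.

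The elements $\sigma$, $\tau\sigma\tau^{-1}$ and $\tau^2$ generate a subgroup of index at most $2$ in $\langle\sigma,\tau\rangle$. On $V_\ell$ each is unipotent and differs from $1$ by a map of rank at most $4$. So the group that they generate on $V_\ell$ embeds in $\GL_{24}(\FF_\ell)$, with unipotent generators. Each of the three generates the product of an $\ell$-group and an $\ell'$-group in $\Or(V_\ell)\times\Or(V_{\ell'})$. By Lemma \ref{L:bounded}, every element of the image of $\langle\sigma,\tau\rangle$ is thus a product of at most $n_1$ powers of $\sigma$ and $\tau$, with $n_1\geq 1$ absolute.

A unit vector $v$ orthogonal to the invariants is moved a distance at least $1$ by some group element. A power of $s$ moves it at most $2\|h_sv\|$. Hence $\|h_\sigma v\|^2+\|h_\tau v\|^2\ge1/(4n_1^2)$. So $\gamma_{\sigma\tau}\le1-2\kappa$, where $\kappa=1/(8n_1^2)$.

\emph{Conclusion.} We use Knabe's squaring argument \cite{Kna}. Take $c_3>\max\{n_0,\kappa^{-2}\}$, and put $H=\sum_sh_s$. The operator $h_sh_t+h_th_s$ is nonnegative when $s$ and $t$ commute. It is at least $-\gamma_{st}(h_s+h_t)$ when they are neighbors. For each $s$, the sum of $\gamma_{st}$ over its neighbors is at most $1-\kappa$. Therefore $H^2\ge\kappa H$, which gives \eqref{E:gap}.
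\end{proof}

\subsection{Braids in an annulus fix few vectors}

\begin{lemma}\label{L:pairs}
Let $V'$ be an orthogonal space over $\FF_\ell$ of dimension at most $N$. There are at most $\ell^{4N}$ orbits of $\Or(V')$ on pairs of skew-adjoint operators whose squares are zero.
\end{lemma}

\begin{proof}
Such a pair makes $V'$ a module over $\FF_\ell\langle x,y\rangle/(x^2,y^2)$. Ringel \cite{Rin} classified the indecomposable modules over this ring, for any field. Those of dimension $n$ are of two kinds. A string module is given by a word, and there are at most $2^n$ of them. A band module is given by a word of length $s\mid n$, for which there are at most $2^{s+1}$ choices, and a power of an irreducible polynomial, of total degree $n/s$. So there are at most $\ell^{3n}$ indecomposable modules of dimension $n$, and at most $2^N\ell^{3N}$ modules of dimension $\dim V'$.

Fix a module, and one nondegenerate symmetric form for which $x$ and $y$ are skew. The other such forms correspond to the self-adjoint units $s$ of the endomorphism ring, and isometry corresponds to $s\sim v^*sv$. Since $\ell$ is odd, the class of $s$ is determined modulo the radical. The semisimple quotient is a product of at most $N$ simple algebras with involution. Each has at most two classes, by the classification of forms over finite fields. The number of orbits is thus at most $4^N\ell^{3N}\le\ell^{4N}$.
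\end{proof}

\begin{proposition}\label{P:cosets}
Let $0\le a\le m\le d$, and put $n=a+d-m$. Then
\[
\sum_\W\big(\dim\W^{L_{a,m}}\big)^2\le(\ell\ell')^{2N(r+n+9)},
\]
where $\W$ runs over the irreducible representations of $\Or(V_\ell)\times\Or(V_{\ell'})$.
\end{proposition}

\begin{proof}
Let $J$ be the group of $g\in\Or(V_\ell)$ such that $(g,1)$ is in the image of $L_{a,m}$. It is normalized by the image of $L_{a,m}$ in $\Or(V_\ell)$. The sum of $(\dim\pi^J)^2$ over the irreducible representations $\pi$ of $\Or(V_\ell)$ is the number of double cosets of $J$. By symmetry, it suffices to show that
\[
|J\backslash\Or(V_\ell)/J|\le\ell^{2N(r+n+9)}.
\]
If $m-a\le10$, then $N\le2(r+n+9)$, and this follows from $|\Or(V_\ell)|\le\ell^{N^2}$.

Otherwise, choose a disc $D\subseteq D_m-D_a$ with $2g+1$ marked points, where $g\ge5$ and $2g\ge m-a-2$. Put $\calH=\calH_D$ and $V'=Y\otimes\calH$. We view $\Or(V')$ as the subgroup of $\Or(V_\ell)$ that is trivial on $V^D$. The $\ell'$-th powers of the half twists in $D$ act trivially on $V_{\ell'}$ and generate $\Sp(\calH)$. So $J\supseteq1\otimes\Sp(\calH)$.

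Choose disjoint discs $D',D''\subseteq D$ with three marked points each. They give orthogonal hyperbolic planes $\calH',\calH''\subseteq\calH$, with orthogonal projections $\varpi'$ and $\varpi''$. Let $\theta\in L_{a,m}$ carry $D'$ once around the annulus, keeping away from $D''$. The decomposition \eqref{E:split} persists along this motion. So $\theta$ acts on $Y\otimes\calH'$ as $\pm(1+\nu)\otimes1$, and on $Y\otimes\calH''$ as $\pm1$. Here $1+\nu$ is the monodromy of $\calF$ around the annulus, so $\nu\ne0$ and $\nu^2=0$.

Let $s\in\Sp(\calH)$ exchange $\calH'$ and $\calH''$ and fix their orthogonal complement. Then $J$ contains
\[
\theta^2s\theta^{-2}s^{-1}=1+2\nu\otimes(\varpi'-\varpi'').
\]
The self-adjoint operators $T$ on $\calH$ with $1+\nu\otimes T\in J$ form an $\Sp(\calH)$-stable subspace. Since $g\ge5$, any two hyperbolic planes are orthogonal to a third. So this subspace contains the difference of any two projections onto hyperbolic planes. These projections span the space $\bigwedge^2\calH$ of self-adjoint operators, so the subspace has codimension at most $1$.

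The centralizer of the skew operator $\nu\otimes1$ in $\Or(V')$ is
\[
C=\Sp(\calH)\ltimes\{1+\nu\otimes T:T=T^*\}.
\]
We have shown that $J\cap C$ has index at most $\ell$ in $C$. The double cosets of $C$ in $\Or(V')$ are the orbits on pairs of conjugates of $\nu\otimes1$. By Lemma \ref{L:pairs}, there are at most $\ell^{4N}$ of them.

A number of double cosets is the squared norm of a permutation character. Induction from $\Or(V')$ to $\Or(V_\ell)$ multiplies squared norms by at most the index, because it is adjoint to restriction. The index is at most $\ell^{N\dim V^D}$, and
\[
\dim V^D=N-4g\le2r+2n+2.
\]
Hence $|J\backslash\Or(V_\ell)/J|\le\ell^2\cdot\ell^{4N}\cdot\ell^{N(2r+2n+2)}$, which is enough.
\end{proof}

\section{Proof of Theorem \ref{T:twists}}\label{S:twists}

Write $N=N_d$. If $d=2$, then $N\le4r$ and the theorem follows from Theorem \ref{T:general}. So assume that $d\ge3$.

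Multiplying $u$ by a constant replaces $P_u(T)$ by $P_u(\pm T)$. This changes neither $\Gal(P_u)$ nor $W_u$. We may therefore work with the space $U=\Conf_d(\Aff^1-Z)$ of monic polynomials, which has
\[
|U(k)|\ge q^d\big(1-(r+1)/q\big).
\]
It contains the pencils $(t-c)g(t)$ with $g$ monic, so it still has big monodromy \cite[Lemma 9.1]{Zyw}. The space $V_\ell$ at a point $u$ is $H^1(\PP^1_{\bar k},j_*E_u[\ell])$ \cite{Hall}.

\begin{lemma}\label{L:compare}
Let $\ell,\ell'\in\Lambda$ be distinct. There are local systems as in \S\ref{SS:top} such that $b_i(\W)=\dim H_i(\Gamma_d,\W)$ for every representation $\W$ of $\Or(V_\ell)\times\Or(V_{\ell'})$.
\end{lemma}

\begin{proof}
Lift the points of $Z$ to the Witt ring $\mathcal O$ of $\bar k$. The sheaf $E[\ell]$ is tame because $p\ge5$. By Grothendieck's specialization theorem \cite[XIII]{SGA1}, it extends with its pairing to a lisse sheaf on $\Aff^1_{\mathcal O}-Z$ that has the same local monodromy. At a point $z_0$ of multiplicative reduction this monodromy is unipotent. It is nontrivial because $\ell$ does not divide the order of the pole of $j_E$. The same holds for $\ell'$.

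We use the following fact \cite[\S4.7]{Kat80}. Let $f$ be the complement of a finite \'etale divisor in a smooth proper curve, over a regular connected base of generic characteristic $0$. Then every lisse sheaf is tame along the divisor, and its images under $R^if_!$ and $R^if_*$ are lisse and commute with base change.

Applied to the image of $R^1f_!\to R^1f_*$, this extends $V_\ell$ and $V_{\ell'}$ to lisse sheaves on $U_{\mathcal O}$. After embedding $\mathcal O$ in $\CC$, they become the local systems of \S\ref{SS:top}. The ordered configuration space is a tower of such fibrations over $\mathcal O$. So the compactly supported cohomology of $\W$ on it is the same over $\bar k$ and over $\CC$. Taking $\mathfrak S_d$-invariants gives the same for $U$. Finally $U(\CC)$ is an aspherical manifold, so Poincar\'e duality gives $H_c^{2d-i}(U(\CC),\W)\cong H_i(\Gamma_d,\W)$.
\end{proof}

Take distinct $\ell,\ell'\in\Lambda$ that are at least $c_3$. By Proposition \ref{P:gap}, Theorem \ref{T:braid} applies to every $\W$ with an absolute constant $A$. There are at most $(Ai+1)^2$ pairs $(a,m)$ in that theorem. So Lemma \ref{L:compare}, Proposition \ref{P:cosets} and \eqref{E:Nd} give
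\[
\beta_i(\ell,\ell')\le(Ar)^i(Ai+1)(\ell\ell')^{N(r+Ai+9)}\le(\ell\ell')^{c_4rNi}
\]
for all $i\ge1$, where $c_4\ge1$ is absolute.

Put $Q=q^{1/(8c_4rN)}$, and let $\calL$ be the set of $\ell\in\Lambda$ with $\max\{c_1,c_3\}\le\ell\le Q$. We may assume that $Q$ is large in terms of $E$, since otherwise the theorem is trivial. Then $|\calL|\ge Q^{1/2}$ and $|U(k)|\ge q^d/2$. For distinct $\ell,\ell'\in\calL$ we have $\beta_i(\ell,\ell')\le q^{i/4}$. So Lemma \ref{L:sieve} applies with $\eta\ll q^{-1/4}$, and gives
\[
1-\delta_d(k)\ll N^4Q^{-1/2}.
\]
The left side is at most $1$, so we may take the fourth root of the right side. This gives $1-\delta_d(k)\ll NQ^{-1/8}$, as required. \qed

\section{Proof of Theorem \ref{T:four}}\label{S:four}

If $N\le24$, then $N^2-N+2<24N$ and the result follows from Theorem \ref{T:general}. So assume that $N\ge25$; then $\deg f_u=2n$ with $n\ge12$. Make the reductions of \S\ref{S:general}, and let $q$ be large. Implied constants may depend on the family and on $\vartheta$. Put $Q=q^{1/(24N-166)}$, and let $\calL$ be the set of $\ell\in\Lambda-\{p\}$ with $\ell\le Q$.

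\subsection{Roots at $\pm1$}
Choose $\ell\in\calL$ with $\ell\ge Q/2$. Consider the set of nonzero $v\in V_\ell$ with $\langle v,v\rangle\in\{0,1\}$, taken up to sign. The group $\Omega(V_\ell)$ has two orbits on it. By \eqref{E:Deligne} and Lemma \ref{L:linear}, the average number of fixed points of $\Frob_u$ on this set is $O(1+\ell^Nq^{-1/2})=O(1)$.

Suppose that $f_u$ vanishes at $1$ or at $-1$. This root is then at least double. If the corresponding eigenspace in $V_\ell$ is anisotropic, it is nondegenerate, so it equals the generalized eigenspace and is a plane. In that case it has $\ell+1$ vectors of norm $1$. Otherwise it has at least $\ell-1$ nonzero isotropic vectors. In both cases there are at least $(\ell-1)/2$ fixed points. The proportion of such $u$ is therefore $O(1/Q)$, and we discard them.

\subsection{Stable flags}
Let $\mathcal X_\ell$ be the set of totally isotropic flags $F_1\subset\dots\subset F_6$ in $V_\ell$ with $\dim F_i=i$. It has $O(\ell^{6N-42})$ elements. The group $\Omega(V_\ell)$ acts transitively on it, and has $O(1)$ orbits on $\mathcal X_\ell\times\mathcal X_\ell$ by the Bruhat decomposition.

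Let $\phi_\ell$ be the permutation character of $\mathcal X_\ell$ minus $1$. It is the character of a representation with no $\Omega(V_\ell)$-invariants. We have $Q^{2(6N-42)}q^{-1/2}=1/Q$. So \eqref{E:Deligne} and Lemma \ref{L:linear} give $\Ex\,\phi_\ell^2\ll1$, and $\Ex\,\phi_\ell\phi_{\ell'}\ll1/Q$ for distinct $\ell,\ell'\in\calL$. Hence
\begin{equation}\label{E:variance}
\Ex\Big(\sum_{\ell\in\calL}\phi_\ell\log\ell\Big)^2\ll Q\log Q.
\end{equation}

Let $\mathcal T_u$ be the set of tuples $(\alpha_1,\dots,\alpha_6)$ of roots of $f_u$ with the following property: for each root $\alpha$, the number of $i$ with $\alpha_i\in\{\alpha,\alpha^{-1}\}$ is at most the multiplicity of $\alpha$.

\begin{lemma}\label{L:orbits}
If $\Gal(P_u)$ is not transitive on $\mathcal T_u$, then $\sum_{\ell\in\calL}\phi_\ell(\Frob_u)\log\ell\ge Q/2$.
\end{lemma}

\begin{proof}
The representation $\rho_\ell$ is absolutely irreducible on $U_k$, and its determinant has finite order. By Lafforgue's theorem \cite[Proposition VII.7]{Laf} (see also \cite{Del12}), every root $\alpha$ of $f_u$ has complex absolute value $1$, and $q^N\alpha$ is an algebraic integer. Let $\Delta$ be the product of all differences of distinct elements of $\{q^N\alpha\}_\alpha\cup\{\pm q^N\}$. It is a nonzero integer with $\log|\Delta|\ll\log q$. The splitting field of $f_u$ has bounded degree and is unramified outside $p\Delta$. So each of its subfields has discriminant $q^{O(1)}$.

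Take $\ell\in\calL$ with $\ell\nmid\Delta$, and fix a prime of the splitting field above $\ell$. A tuple in $\mathcal T_u$ fixed by its Frobenius element reduces to a tuple in $\FF_\ell-\{\pm1\}$, and distinct tuples have distinct reductions. Each such tuple is the sequence of eigenvalues of $\Frob_u$ on the successive quotients of a stable flag in $\mathcal X_\ell$. To see this, take an eigenline $F_1$ for $\alpha_1$, which is isotropic because $\alpha_1^2\ne1$, and continue in $F_1^\perp/F_1$. So $\phi_\ell(\Frob_u)+1$ is at least the number of fixed tuples.

Each orbit on $\mathcal T_u$ corresponds to a subfield $F$ of degree at most $N^6$. The fixed tuples in that orbit correspond to the primes of $F$ of norm $\ell$. We may assume that $\vartheta\ge1/2$. By (Z) and the explicit formula (see \cite{FSW}),
\[
\sum_{\mathrm N\mathfrak p\le Q}\log\mathrm N\mathfrak p=Q+O\big(Q^\vartheta(\log q)^2\big),
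\]
where $\mathfrak p$ runs over the primes of $F$. The primes of higher degree, and those above primes that divide $p\Delta$ or lie outside $\Lambda$, contribute $o(Q)$, uniformly in $u$. Also $\phi_\ell\ge-1$ for every $\ell$. With two or more orbits, the sum in the lemma is thus at least $2Q-Q-o(Q)$.
\end{proof}

By \eqref{E:variance} and Lemma \ref{L:orbits}, the group $\Gal(P_u)$ is transitive on $\mathcal T_u$ outside a set of proportion $O(Q^{-1}\log Q)=O(q^{-1/(24N)})$. The next lemma completes the proof of Theorem \ref{T:four}.

\begin{lemma}
If $G=\Gal(P_u)$ is transitive on $\mathcal T_u$, then $f_u$ is separable and $G\supseteq W_{2n}'$.
\end{lemma}

\begin{proof}
A repeated root $\alpha$ would give tuples beginning with $(\alpha,\alpha)$ and with $(\alpha,\alpha^{-1})$, and these lie in different orbits. So $f_u$ is separable, and the image of $G$ in $\mathfrak S_n$ is $6$-transitive. By the classification of finite simple groups, this image contains $\mathfrak A_n$ \cite[\S7.3]{DM}.

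Put $G_0=G\cap\{\pm1\}^n$, and let $G_1\subseteq G$ be the subgroup that stabilizes each of six given pairs of roots. By transitivity, $G_1$ maps onto $\{\pm1\}^6$. It is an extension of $\mathfrak A_{n-6}$ or $\mathfrak S_{n-6}$ by $G_0$, so $|G_0|>2$. Hence $G_0$ contains a nonconstant sign vector. Its product with its image under a suitable $3$-cycle changes exactly two signs. So $G_0$ contains all even sign changes. Modulo these, $G$ is a subgroup of $\{\pm1\}\times\mathfrak S_n$ whose commutator subgroup is $\mathfrak A_n$. Therefore $G\supseteq W_{2n}'$.
\end{proof}

\begin{thebibliography}{MPPR}
\bibitem[A'C]{AC} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. \textbf{54} (1979), 318--327.
\bibitem[Bel]{Bel} J. Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 579--632.
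\bibitem[BV]{BV} E. Breuillard and P. Varj\'u, \emph{Irreducibility of random polynomials of large degree}, Acta Math. \textbf{223} (2019), 195--249.
\bibitem[CHT]{CHT} A. Cadoret, C. Y. Hui and A. Tamagawa, \emph{Geometric monodromy---semisimplicity and maximality}, Ann. of Math. \textbf{186} (2017), 205--236.
\bibitem[Cha]{Cha} N. Chavdarov, \emph{The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. \textbf{87} (1997), 151--180.
\bibitem[Dam]{Dam} C. Damiolini, \emph{The braid group and the arc complex}, Master's thesis, Universiteit Leiden, 2013.
\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.
\bibitem[De1]{Del73} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math. \textbf{349}, Springer, 1973, 501--597.
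\bibitem[De2]{Del80} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.
\bibitem[De3]{Del12} P. Deligne, \emph{Finitude de l'extension de $\QQ$ engendr\'ee par des traces de Frobenius, en caract\'eristique finie}, Mosc. Math. J. \textbf{12} (2012), 497--514.
\bibitem[DM]{DM} J. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.
\bibitem[EL]{EL} J. Ellenberg and A. Landesman, \emph{Homological stability for generalized Hurwitz spaces and Selmer groups in quadratic twist families over function fields}, preprint, 2023.
\bibitem[EVW]{EVW} J. Ellenberg, A. Venkatesh and C. Westerland, \emph{Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields}, Ann. of Math. \textbf{183} (2016), 729--786.
\bibitem[FSW]{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.
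\bibitem[GK]{GK} R. Gohm and C. K\"ostler, \emph{Noncommutative independence from the braid group $B_\infty$}, Comm. Math. Phys. \textbf{289} (2009), 435--482.
\bibitem[Hal]{Hall} C. Hall, \emph{Big symplectic or orthogonal monodromy modulo $\ell$}, Duke Math. J. \textbf{141} (2008), 179--203.
\bibitem[HV]{HV} A. Hatcher and K. Vogtmann, \emph{Tethers and homology stability for surfaces}, Algebr. Geom. Topol. \textbf{17} (2017), 1871--1916.
\bibitem[HP]{HP} E. Hrushovski and A. Pillay, \emph{Definable subgroups of algebraic groups over finite fields}, J. Reine Angew. Math. \textbf{462} (1995), 69--91.
\bibitem[Ill]{Ill} L. Illusie, \emph{Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P. Deligne)}, Ast\'erisque \textbf{82--83} (1981), 161--172.
\bibitem[Jou]{Jou} F. Jouve, \emph{Maximal Galois group of $L$-functions of elliptic curves}, Int. Math. Res. Not. (2009), 3557--3594.
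\bibitem[Ka1]{Kat80} N. Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79} (1980).
\bibitem[Ka2]{Kat12} N. Katz, \emph{Report on the irreducibility of $L$-functions}, Number theory, analysis and geometry, Springer, 2012, 321--353.
\bibitem[KS]{KS} M. Kerz and A. Schmidt, \emph{On different notions of tameness in arithmetic geometry}, Math. Ann. \textbf{346} (2010), 641--668.
\bibitem[Kna]{Kna} S. Knabe, \emph{Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets}, J. Stat. Phys. \textbf{52} (1988), 627--638.
\bibitem[Kow]{Kow} E. Kowalski, \emph{The large sieve, monodromy and zeta functions of curves}, J. Reine Angew. Math. \textbf{601} (2006), 29--69.
\bibitem[Laf]{Laf} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de Langlands}, Invent. Math. \textbf{147} (2002), 1--241.
\bibitem[Liu]{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.
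\bibitem[Ma]{Ma} Z. Y. Ma, \emph{Optimal homological stability: bounding secondary terms of Cohen--Lenstra moments and $S_d$-fields over $\FF_q[t]$}, arXiv:2611.23721.
\bibitem[MPPR]{MPPR} J. Miller, P. Patzt, D. Petersen and O. Randal-Williams, \emph{Uniform twisted homological stability}, arXiv:2402.00354.
\bibitem[OAI]{OAI} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint, 2026.
\bibitem[PG]{PG} C. Perret-Gentil, \emph{Roots of $L$-functions of characters over function fields, generic linear independence and biases}, Algebra Number Theory \textbf{14} (2020), 1291--1329.
\bibitem[Rin]{Rin} C. M. Ringel, \emph{The indecomposable representations of the dihedral $2$-groups}, Math. Ann. \textbf{214} (1975), 19--34.
\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.
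\bibitem[Zyw]{Zyw} D. Zywina, \emph{Galois groups arising from families with big orthogonal monodromy}, arXiv preprint, January 2020.
\end{thebibliography}

\end{document}
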